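\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{Separating Strong Recurrence from the van der Corput Property with Sums of Factorials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{center}
\textbf{ABSTRACT}
\end{center}

Mountakis, refining a theorem of Bourgain, showed that a set of strong recurrence need not
be a van der Corput set. We give a short proof with an explicit example: the integers of the
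form $s!/2+u$, where $s$ is even and $u$ is a sum of distinct factorials, none smaller than
$s!$. Recurrence comes from the divergence of $\sum 1/n$, and the failure of the van der
Corput property comes from the convergence of $\sum 1/n^2$. The proof needs no combinatorial
theorem and no gluing of finite examples.

\bigskip

\tableofcontents

\section{Introduction}\label{intro}

We write $\N=\{1,2,\dots\}$ and $\T=\R/\Z$. All measures on $\T$ are finite Borel measures,
and the Fourier transform of such a measure $\sigma$ is
$\widehat{\sigma}(r)=\int_\T e^{-2\pi i rt}\diff\sigma(t)$, $r\in\Z$. A \emph{system}
$(X,\mathcal A,\mu,T)$ is a probability space with a measure preserving map, which need not
be invertible.

The following two notions describe sets of times along which Poincar\'e's recurrence theorem
remains true. The first goes back to Furstenberg \cite{Fur}.

\begin{definition}[Cf. \cite{BL}]
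We call $R\subseteq\N$ a set of recurrence if, in each system $(X,\mathcal A,\mu,T)$, each
set $A$ of positive measure satisfies $\mu(A\cap T^{-r}A)>0$ for some $r\in R$. We call an
infinite $R\subseteq \N$ a set of strong recurrence if each such $A$ satisfies
\[
\limsup_{r\to\infty,\ r\in R}\mu(A\cap T^{-r}A)>0.
\]
\end{definition}

The set of positive differences of an infinite set of integers has both properties. In
general the second property is strictly stronger, by an example of Forrest \cite{Fo}.

A third notion arose in the work of Kamae and Mend\`es France \cite{KMF} on uniform
distribution. We use Ruzsa's spectral form of it.

\begin{definition}[Cf. \cite{Ruz}]
We call $R\subseteq\N$ a van der Corput (vdC) set if no non-negative measure on $\T$ whose
Fourier transform vanishes on $R$ has an atom.
\end{definition}

Every vdC set is a set of recurrence \cite{KMF}, and Bourgain \cite{Bou} disproved the
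converse. Bergelson and Lesigne \cite{BL} then asked how strong recurrence compares with the
vdC property and with its enhanced version. Mountakis showed that it implies neither.

\begin{theorem}[Mountakis \cite{Mou}]\label{main}
Some set of strong recurrence $R\subseteq\N$ is not a vdC set.
\end{theorem}

The proof in \cite{Mou} first builds finite examples by Bourgain's method, from a
combinatorial lemma on base $Q$ digits and a delicate construction of non-negative measures
on roots of unity. Infinitely many dilates of each example are then glued together by a
Riesz product. The resulting probability measure can be given an atom of mass greater than
any prescribed $\epsilon<\frac13$.

Recently Farhangi \cite{Far} gave another proof. His finite examples come from the density
Frankl--R\"odl theorem of Benabbas, Hatami and Magen. They are moved to $\Z$ by the Chinese
remainder theorem and are again glued by a Riesz product. He reaches every
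$\epsilon<\frac12$, which answers a question from \cite{Mou}. He also obtains sharp lower
bounds for the returns in terms of powers of $\mu(A)$, a matter that we do not pursue.

In this paper we prove Theorem \ref{main} directly, for sets that can be written down at the
outset. For $n\geq1$ and $m\geq 2$ let
\begin{equation}\label{sets}
S_n=\Big\{\sum_{i\in F} i!\ :\ F\subseteq\{n,n+1,\dots\}\text{ finite}\Big\},
\qquad
R_m=\bigcup_{\substack{s\geq m\\ s\text{ even}}}\Big(\frac{s!}{2}+S_s\Big).
\end{equation}
The set $F$ may be empty, so $0\in S_n$.

\begin{theorem}\label{explicit}
Every $R_m$ is a set of strong recurrence. If $\epsilon\in\big(0,\frac12\big)$ and $m$ is
large enough in terms of $\epsilon$, then there is a probability measure $\rho$ on $\T$ with
$\rho(\{0\})>\epsilon$ and $\widehat\rho(r)=0$ for all $r\in R_m$.
\end{theorem}

This contains Theorem \ref{main}, together with the full range of $\epsilon$.

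The underlying mechanism is Bourgain's. He too considers integers with one digit near half
of the base $Q$ and all other digits small. Each digit gives a gain of order $1/Q$ for
recurrence, at a cost of order $1/Q^2$ in the mass of a measure whose transform is a
perturbed cosine. Our Propositions \ref{rec} and \ref{signed} are the counterparts of
\cite[Lemmas 3.5 and 5.1]{Bou}, as presented in \cite[Section 4]{Mou}.

The simplification comes from working with \emph{signed} measures and restoring positivity
only at the end, by a geometric series (Lemma \ref{positive}). The cosine can then be
perturbed with an ordinary cutoff function. Moreover, the perturbed cosine can be exactly
$1$ on a whole neighbourhood of $0$, which is impossible for a non-constant positive
definite function on $\T$. Zero digits therefore do no harm, and we can use infinitely many
digits at once, with growing bases. This removes the gluing step, reduces the combinatorial
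lemma to a telescoping sum, and makes strong recurrence an easy consequence of recurrence.

Section \ref{tools} contains two lemmas from Fourier analysis. In Section \ref{deduction} we
deduce Theorem \ref{explicit} from Propositions \ref{rec} and \ref{signed}, and in Section
\ref{series} we prove these propositions.

\section{Two Lemmas from Fourier Analysis}\label{tools}

We start with some standard facts, for which one may consult \cite[Chapter I]{Katz}. A signed
measure $\nu$ on $\T$ is real-valued. We write $\nu=\nu^+-\nu^-$ for its Jordan
decomposition and $\|\nu\|=\nu^+(\T)+\nu^-(\T)$ for its total variation. The unit mass at
$t$ is denoted by $\delta_t$. Convolution satisfies
\[
\widehat{\nu\ast\tau}=\widehat\nu\,\widehat\tau
\qquad\text{and}\qquad
\|\nu\ast\tau\|\leq\|\nu\|\,\|\tau\|.
\]
For each $M$, the signed measures with $\|\nu\|\leq M$ form a weak$^\ast$ sequentially
compact set, and weak$^\ast$ convergence implies convergence of each Fourier coefficient.

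The first lemma says that a cosine can be flattened near its maximum at quadratic cost. It
is an instance of Wiener's classical device for making an absolutely convergent Fourier
series locally constant.

\begin{lemma}\label{flat}
There is an absolute constant $C$ with the following property. For each
$\eta\in\big(0,\frac14\big]$ there is a smooth function $h:\T\to\R$, with real Fourier
coefficients, such that
\[
h(t)=1\ \text{ for }|t|\leq\eta,\qquad h\big(\tfrac12\big)=-1,\qquad
\sum_{k\in\Z}|\widehat h(k)|\leq 1+C\eta^2 .
\]
\end{lemma}

\begin{proof}
Fix, once and for all, a smooth even function $\chi:\R\to[0,1]$ which equals $1$ on $[-1,1]$
and has compact support in $(-2,2)$. For $|t|\leq\frac12$ put
\[
w(t)=(1-\cos2\pi t)\,\chi(t/\eta),\qquad h(t)=\cos 2\pi t+w(t).
\]
Since $w$ vanishes near $\pm\frac12$, both functions are smooth on $\T$, and $h$ takes the
required values. As $h$ is real and even, its Fourier coefficients are real.

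The function $w$ is supported in $|t|\leq2\eta$. There, for $j=0,1,2$, the $j$-th derivative
of $1-\cos2\pi t$ is $O(\eta^{2-j})$ and that of $\chi(t/\eta)$ is $O(\eta^{-j})$. Hence
$\int|w|=O(\eta^3)$ and $\int|w''|=O(\eta)$. This gives $\widehat w(k)=O(\eta^3)$ for all
$k$ and, after two integrations by parts, $\widehat w(k)=O(\eta/k^2)$ for $k\neq0$. Using
the first bound for $|k|\leq1/\eta$ and the second for $|k|>1/\eta$, we get
$\sum_k|\widehat w(k)|=O(\eta^2)$. The cosine contributes $1$.
\end{proof}

The second lemma removes the negative part of a signed measure.

\begin{lemma}\label{positive}
Let $\nu$ be a signed measure on $\T$ with $\nu(\T)=1$ and $b:=\nu^-(\T)<1$. Then there is a
probability measure $\rho$ on $\T$ such that $\rho(\{0\})\geq\frac{1-b}{2}$, and
$\widehat\rho(r)=0$ whenever $\widehat\nu(r)=-1$.
\end{lemma}

\begin{proof}
Since $b<1$ and $\nu^+(\T)=1+b$, the series
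\[
\sigma=\nu^+\ast\big(\delta_0+\nu^-+\nu^-\ast\nu^-+\cdots\big)
\]
converges in total variation to a non-negative measure of mass $\frac{1+b}{1-b}$. If
$\widehat\nu(r)=-1$, then $\widehat{\nu^+}(r)=\widehat{\nu^-}(r)-1$, and so
\[
\widehat\sigma(r)=\frac{\widehat{\nu^+}(r)}{1-\widehat{\nu^-}(r)}=-1.
\]
Thus $\rho=\frac{1-b}{2}(\delta_0+\sigma)$ is as required.
\end{proof}

\section{The Sets \texorpdfstring{$R_m$}{Rm} are Strongly Recurrent but not van der Corput}
\label{deduction}

Theorem \ref{explicit} follows from weaker versions of its two assertions, whose proofs are
given in Section \ref{series}.

\begin{proposition}\label{rec}
For every $m\geq2$, the set $R_m$ is a set of recurrence.
\end{proposition}

\begin{proposition}\label{signed}
For every $m\geq8$ there is a signed measure $\nu$ on $\T$ such that
\[
\nu(\T)=1,\qquad \|\nu\|\leq e^{4C/(m-1)},\qquad
\widehat\nu(r)=-1\ \text{ for all }r\in R_m,
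\]
where $C$ is the constant of Lemma \ref{flat}.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{explicit}]
The measure $\nu$ of Proposition \ref{signed} has $\nu^-(\T)=\frac12(\|\nu\|-1)$, which is
less than $1-2\epsilon$ when $m$ is large. Lemma \ref{positive} then provides $\rho$.

For strong recurrence we use the usual pigeonhole proof of Poincar\'e's theorem. Let
$m\geq2$, let $(X,\mathcal A,\mu,T)$ be a system and let $\mu(A)>0$. By Proposition
\ref{rec} we can fix $r\in R_m$ such that $E=A\cap T^{-r}A$ has positive measure. Fix also
an integer $k\geq2/\mu(E)$.

By \eqref{sets}, we have $r+S_n\subseteq R_m$ for all large $n$. For such an $n$, put
$u_j=(n+1)!+\dots+(n+j)!$ for $1\leq j\leq k$. Then
\[
1\geq\mu\Big(\bigcup_{j=1}^kT^{-u_j}E\Big)
\geq k\mu(E)-\sum_{i<j}\mu\big(T^{-u_i}E\cap T^{-u_j}E\big).
\]
As $k\mu(E)\geq2$, some term of the last sum is at least $1/k^2$. The corresponding
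difference $u=u_j-u_i$ lies in $S_n$ and exceeds $n$. Hence $r+u\in R_m$, and
\[
\mu\big(A\cap T^{-(r+u)}A\big)\geq\mu(E\cap T^{-u}E)\geq\frac1{k^2}.
\]
Since $n$ is arbitrarily large and $k$ does not depend on $n$, the set $R_m$ is a set of
strong recurrence.
\end{proof}

As observed in \cite{Mou}, the range of $\epsilon$ cannot be enlarged, because a probability
measure with an atom of mass greater than $\frac12$ has no vanishing Fourier coefficient.

\begin{remark}
If the mass of the atom is of no concern, then $m$ need not be large. Take $m$ and $\rho$ as
in Theorem \ref{explicit}, and let $\omega$ be the uniform probability measure on
$\{j/m!:0\leq j<m!\}$. No element of $R_2\setminus R_m$ is divisible by $m!$, so
$\widehat\omega$ vanishes on this set. Thus $\rho\ast\omega$ has an atom at $0$, and its
transform vanishes on all of $R_2$. Hence $R_2$, which is the set described in the abstract,
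is not a vdC set, and neither are its subsets $R_3,R_4,\dots$.
\end{remark}

\section{A Divergent and a Convergent Series}\label{series}

\subsection{A telescoping sum}

The point here is that the time $s!/2$ consists of only $s/2$ steps of length $(s-1)!$.

\begin{proof}[Proof of Proposition \ref{rec}]
Let $(X,\mathcal A,\mu,T)$ be a system, and suppose that $A\in\mathcal A$ satisfies
$\mu(A\cap T^{-r}A)=0$ for all $r\in R_m$. We must show that $\mu(A)=0$. Consider the
decreasing sequence of sets
\[
B_n=\bigcup_{u\in S_n}T^{-u}A,\qquad n\geq1,
\]
all of which contain $A$.

Let $s\geq m$ be even, and write $U=T^{(s-1)!}$, so that $B_{s-1}=B_s\cup U^{-1}B_s$. Since
$s!/2+S_s\subseteq R_m$, the set $A\cap U^{-s/2}B_s$ is null. Thus the $U$-orbit of almost
every point of $A$ starts in $B_s$ and is outside $B_s$ at time $s/2$. It must therefore
visit $B_s\setminus U^{-1}B_s$ at one of the times $0,1,\dots,\frac s2-1$. As $U$ preserves
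$\mu$, it follows that
\[
\mu(A)\leq\frac s2\,\mu\big(B_s\setminus U^{-1}B_s\big)
=\frac s2\,\big(\mu(B_{s-1})-\mu(B_s)\big).
\]
Dividing by $s/2$ and summing, we obtain
\[
\sum_{\substack{s\geq m\\ s\text{ even}}}\frac{2\mu(A)}{s}
\leq\sum_{n\geq m}\big(\mu(B_{n-1})-\mu(B_n)\big)\leq1 .
\]
The harmonic series diverges, so $\mu(A)=0$.
\end{proof}

\subsection{Signed measures on the \texorpdfstring{$n!$}{n!}-th roots of unity}

On $R_m$ the product $\prod_{n\geq m}\cos(2\pi r/n!)$ is close to $-1$ when $m$ is large.
Flattening each cosine makes it exactly $-1$.

\begin{proof}[Proof of Proposition \ref{signed}]
For $n\geq m$, let $h_n$ be the function given by Lemma \ref{flat} with $\eta=2/n$. The
signed measure $\tau_n=\sum_{k\in\Z}\widehat{h_n}(k)\,\delta_{-k/n!}$ satisfies
\[
\widehat{\tau_n}(r)=h_n(r/n!)\ \text{ for all }r\in\Z,
\qquad \|\tau_n\|\leq1+\frac{4C}{n^2}.
\]
In particular $\tau_n(\T)=h_n(0)=1$. The convolutions $\nu_N=\tau_m\ast\dots\ast\tau_N$
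therefore have $\nu_N(\T)=1$ and
\[
\|\nu_N\|\leq\prod_{n\geq m}\Big(1+\frac{4C}{n^2}\Big)\leq e^{4C/(m-1)}.
\]
Let $\nu$ be the weak$^\ast$ limit of a subsequence of $(\nu_N)$. Then $\nu(\T)=1$, and
$\|\nu\|$ obeys the same bound.

Now let $r\in R_m$, say $r\in s!/2+S_s$ with $s\geq m$ even. We compute $h_n(r/n!)$ for each
$n\geq m$.
\begin{itemize}
\item If $n<s$, then $n!$ divides $r$, because $s$ is even. So $h_n(r/n!)=1$.
\item If $n=s$, then $r/n!\equiv\frac12\pmod 1$. So $h_n(r/n!)=-1$.
\item If $n>s$, then modulo $n!$ the number $r$ is a sum of some of the numbers
$s!/2,\,s!,\dots,(n-1)!$. Each of these is at least twice the one before, so the sum is at
most $2(n-1)!$. Thus $r/n!$ lies in $[0,2/n]$ modulo $1$, and $h_n(r/n!)=1$.
\end{itemize}
Hence $\widehat{\nu_N}(r)=\prod_{n=m}^Nh_n(r/n!)=-1$ for every $N\geq s$, and so
$\widehat\nu(r)=-1$.
\end{proof}

\end{document}
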